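\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Shears of regular triangulations and the non-Euclidean Landau and Bloch constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discs covered by a holomorphic map of the unit disc into a surface of constant curvature. We show that the hyperbolic analogue of Rademacher's conjecture on Landau's constant is false: for no $q\geq 7$ is the complement of the vertices of the regular tessellation $\{3,q\}$ an extremal domain. We also show that no equilateral triangle function in the disc is extremal for the hyperbolic or the spherical Bloch constant, whatever the order of branching. For the classical Bloch constant this was recently proved by T.~Zhang. The better functions are obtained by shearing one strip of triangles. The Euclidean Landau problem remains open.
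\end{abstract}

\section{Introduction}

We study two covering problems for holomorphic maps $f$ of the unit disc $\D$ into the hyperbolic plane, the Euclidean plane, or the sphere, with a prescribed length of the derivative at the origin. Landau's problem asks how large a disc the image of $f$ must contain. Bloch's problem asks the same for discs on which $f$ has an inverse branch.

In the Euclidean plane the answers are given by Landau's constant $L$ and Bloch's constant $B$, see~\cite{Landau}. Ahlfors and Grunsky~\cite{AG} proved that $B\leq 0.4718\ldots$, Rademacher~\cite{Rad} proved that $L\leq 0.5432\ldots$, and both bounds were conjectured to be exact. The examples are triangle functions: an equilateral hyperbolic triangle is mapped conformally onto an equilateral triangle in the target, and the map is continued by reflections. For lower bounds we refer to Ahlfors~\cite{Ahl} and to the recent work of Wikstr\"om~\cite{W1,W2}, and for local minimality results to Baernstein and Vinson~\cite{BV}.

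Minda~\cite{M1,M2} carried the problems, the lower bounds of Ahlfors, and the triangle examples over to hyperbolic and spherical targets and to higher orders of branching. The triangle functions are the standard candidates for extremals in all these problems. For meromorphic functions in the whole plane, Bonk and Eremenko~\cite{BE} proved that a triangle function does solve Bloch's problem. On the other hand, Zhang~\cite{Zhang} has recently disproved the Ahlfors--Grunsky conjecture. This is the closest earlier result. We do not know of any earlier improvement of the triangle bounds for a curved target, or for Landau's problem in any geometry.

In this paper we prove that every triangle bound in the hyperbolic Landau problem is a strict inequality (Theorem~\ref{thL}). We prove the same for every triangle bound in Bloch's problem for maps of the disc (Theorem~\ref{thB}). The second theorem is stated for all three geometries, so it contains Zhang's inequality; we claim novelty for the curved targets only.

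The main idea is to cut the triangulated Riemann surface of the example along the midline of one strip of triangles and to slide the two halves by a small distance $t$. This is the Fenchel--Nielsen twist. In the flat case it agrees to first order with turning one train track of a rhombic embedding, cf.~\cite{KS}. The radii of the discs change by $O(t^2)$, while the Poincar\'e metric at the centre $c$ of a triangle changes by $t\,v(c)+O(t^2)$. Since the function may be normalized at any centre, it suffices to find one with $v(c)\neq 0$. Developing maps of triangulated surfaces, normalized at the centre of a face, are also used in~\cite{Zhang}.

Landau's problem has an additional difficulty. A competitor has to be a plane domain, so the shear is repeated on infinitely many sheets of the universal covering, and their contributions may cancel. In the Euclidean plane they do cancel, at every centre. In the hyperbolic plane we determine the sign of their sum by a maximum principle. The sphere has a different difficulty: it has no contractions with which to trade a larger derivative for smaller discs. We replace them by an explicit solution of the linearized equations for the edge lengths. Our results are strict inequalities; we do not estimate the gaps numerically.

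The plan of the paper is the following. Section~\ref{S2} introduces the triangle functions and states the theorems. In Section~\ref{S3} we construct the shear, show that its first variation does not vanish, and prove the theorems for targets of non-positive curvature. Section~\ref{S4} treats the sphere, and Section~\ref{S5} gives examples.

\section{Preliminaries and main results}\label{S2}

\subsection{Triangle functions}

For $\kappa=-1,0,1$ let $X_\kappa$ be $\D$, $\mathbb C$, $\overline{\mathbb C}$ respectively, with the metric
$$
\sigma_\kappa=\frac{4|dw|^2}{(1+\kappa|w|^2)^2}
$$
of curvature $\kappa$. Discs in $X_\kappa$ and their radii refer to this metric. For a holomorphic map $f:\D\to X_\kappa$ we put
$$
\|f'(0)\|=\frac{|f'(0)|}{1+\kappa|f(0)|^2},
$$
which is the norm of the differential with respect to $\sigma_{-1}$ and $\sigma_\kappa$.

For $7\leq N\leq\infty$ let $\T_N$ be the tessellation of $\D$ by equilateral hyperbolic triangles with angles $2\pi/N$, one of them centred at $0$. For $N=\infty$ the triangles are ideal, and the midpoint of a side means the point where it meets an axis of symmetry of the triangle.

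Let $T\subset X_\kappa$ be an equilateral geodesic triangle with angles $\theta\in(0,\pi)$, side length $\ell$, and circumradius $R$. On the sphere $R<\pi/2$. Assume that
\begin{equation}\label{adm}
n=m=\infty,\quad\text{or}\quad n\theta=2\pi(m+1)\ \text{ with integers } n\geq 7,\ m\geq 1.
\end{equation}
The conformal map of the central face of $\T_n$ onto $T$ that takes vertices to vertices extends by reflections to a holomorphic map $F:\D\to X_\kappa$. This is the \emph{triangle function}. It has local degree $m+1$ at the vertices if $n<\infty$, and it is locally univalent elsewhere. We write
$$
\alpha=\|F'(0)\|.
$$

For $\kappa=\pm1$ the classical hypergeometric formula for the map of a disc onto a regular circular triangle gives, cf.~\cite{AG,M1},
\begin{equation}\label{alpha}
\alpha=\frac{\Phi(\theta/\pi)}{\Phi(2/n)},\qquad
\Phi(a)=\left|\frac{\sin\pi\left(\frac16-\frac a2\right)}{\sin\pi\left(\frac16+\frac a2\right)}\right|^{1/2}
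\frac{\Gamma\left(\frac56+\frac a2\right)}{\Gamma\left(\frac16+\frac a2\right)}.
\end{equation}
The number $\cot(\theta/2)/\sqrt3$ equals $\cosh R$ for $\kappa=-1$ and $\cos R$ for $\kappa=1$. These values are not used in the proofs.

\subsection{Landau and Bloch constants}

Let $l(f)$ be the supremum of the radii of the discs contained in $f(\D)$. Let $b(f)$ be the supremum of the radii of the discs on which $f$ has a holomorphic right inverse. Denote by $\mathcal F_m$ the class of maps whose local degree at every point is either $1$ or at least $m+1$. Thus $\mathcal F_1$ consists of all non-constant maps, and $\mathcal F_\infty$ of the locally univalent ones. The hyperbolic Landau constant and the Bloch constants are
$$
\begin{aligned}
L_{-1}(a)&=\inf\{l(f):\ f:\D\to X_{-1},\ \|f'(0)\|=a\},\\
B_{\kappa,m}(a)&=\inf\{b(f):\ f:\D\to X_\kappa,\ f\in\mathcal F_m,\ \|f'(0)\|=a\}.
\end{aligned}
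$$
The infima do not change if we require only $\|f'(0)\|\geq a$, because $f(z)$ can be replaced by $f(rz)$ with $r\leq 1$. In this normalization $B=B_{0,1}(1)/2$.

All our estimates of radii come from the following observation.

\begin{lemma}\label{discs}
Consider a surface glued from geodesic triangles of curvature $\kappa$. Let $z$ lie in a face that contains its circumcentre and has circumradius at most $R'$, where $R'<\pi/2$ if $\kappa=1$. Then no locally isometric map of a disc of radius greater than $R'$ into the complement of the vertices takes the centre of the disc to $z$.
\end{lemma}

\begin{proof}
The radii to the vertices and the perpendiculars from the circumcentre to the sides cut the face into right triangles. By the convexity of discs, each of them lies within distance $R'$ of a vertex of the face. So a geodesic of length at most $R'$ runs from $z$ to a vertex. If the map existed, this geodesic would be the image of a compact part of a radius of the disc, and could not end at a vertex.
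\end{proof}

Lemma~\ref{discs} gives $b(F)\leq R$, and hence the triangle bound $B_{\kappa,m}(\alpha)\leq R$.

Now take $\kappa=-1$, $n=\infty$, and $\theta=2\pi/q$ with an integer $q\geq7$, and let $T$ be the central face of $\T_q$. Then $F$ is the universal covering of $\D\setminus V_q$, where $V_q$ is the set of vertices of $\T_q$. Here $\alpha$ and $R$ take the values
$$
\alpha_q=\frac{\Phi(2/q)}{\Phi(0)},\qquad R_q=\operatorname{arcosh}\frac{\cot(\pi/q)}{\sqrt3},
$$
and Lemma~\ref{discs} gives $L_{-1}(\alpha_q)\leq R_q$. This is the hyperbolic counterpart of Rademacher's bound.

\begin{theorem}[Hyperbolic Landau constant]\label{thL}
For every integer $q\geq7$ we have
$$
L_{-1}(\alpha_q)<R_q.
$$
Thus the universal covering of $\D\setminus V_q$ is not extremal.
\end{theorem}

\begin{theorem}[Bloch constants]\label{thB}
Let $\kappa\in\{-1,0,1\}$, and let $T$, $n$, and $m$ satisfy~\eqref{adm}. Then
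$$
B_{\kappa,m}(\alpha)<R.
$$
\end{theorem}

\section{Proof of the main results}\label{S3}

We treat two cases together.
\begin{itemize}
\item[(L)] $\kappa=-1$, $N=q$, $W=\D\setminus V_q$, and $p:W\to X_{-1}$ is the inclusion.
\item[(B)] $N=n$, $W=\D$, and $p=F$.
\end{itemize}
In both cases the metric $g=p^*\sigma_\kappa$ makes each face of $\T_N$ isometric to $T$. Let $h=e^{2u}g$ be the complete conformal metric of curvature $-1$ on $W$. Both metrics are invariant under all symmetries of $\T_N$. The function $u$ tends to $+\infty$ at the vertices. Elsewhere it is real-analytic, and
\begin{equation}\label{liouville}
\Delta_g u=e^{2u}+\kappa,\qquad e^{-u(c)}=\alpha\ \text{ at every centre } c \text{ of a face}.
\end{equation}
The sign of the Laplacian is that of $\partial_x^2+\partial_y^2$. By a \emph{solution} we shall always mean a local solution of the linearized equation
$$
\Delta_h\psi=2\psi .
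$$

\subsection{The shear}

Choose a face $T_0$ and two of its sides. We call their common vertex the apex, and the third side the base. The half-turns about the midpoints of the two sides are symmetries of $\T_N$, and they preserve the Poincar\'e geodesic $\gamma_0$ of $\D$ through these midpoints. The images of $T_0$ under the group they generate form a chain of faces $T_j$, $j\in\mathbb Z$, in which consecutive faces share a side. Let $S=\bigcup_j T_j$.

Let $M_j$ be the Poincar\'e geodesic containing the axis of symmetry of $T_j$ through its apex. These \emph{mirrors} are perpendicular to $\gamma_0$ at equally spaced points. The reflections in them preserve $\T_N$ and $S$. A function will be called periodic if it is invariant under the product of the reflections in $M_0$ and $M_1$.

Join the midpoints of consecutive shared sides by $g$-geodesic segments. Because of the half-turns, the segments form a smooth $g$-geodesic $\gamma$ in the interior $S^\circ$ of $S$. In case (L) we have $\gamma=\gamma_0$. The line $\gamma$ divides $\D$ into two parts $D^+$ and $D^-$, with the apex of $T_0$ on the side of $D^+$.

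By periodicity, for a small $\delta>0$ there is a collar $\{|y|\leq\delta\}\subset S^\circ$ of $\gamma$ with Fermi coordinates
$$
g=dy^2+E(y)^2dx^2,\qquad E(y)=\cosh y,\ 1,\ \cos y\quad\text{for }\kappa=-1,\ 0,\ 1 .
$$
Here $x$ increases from $M_0$ to $M_1$, and $y>0$ in $D^+$. Let $A_t$ be the translation of $X_\kappa$ by the distance $t$ along the geodesic $p(\gamma)$. The generator of this group pulls back to a Killing field $K$ of $g$ on $S$ without its vertices, and $K=\partial_x$ in the collar. The reflections in the mirrors take $K$ to $-K$.

Fix a smooth function $\chi(y)$ that equals $0$ for $y\leq-\delta/2$ and $1$ for $y\geq\delta/2$. Extend it by $0$ to the rest of $D^-$ and by $1$ to the rest of $D^+$. Define
$$
p_t(z)=A_{t\chi(z)}\bigl(p(z)\bigr),\qquad g_t=p_t^*\sigma_\kappa .
$$
Outside the collar $g_t=g$. In the collar $g_t$ is the pullback of $g$ by the diffeomorphism $(x,y)\mapsto(x+t\chi(y),y)$.

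Let $W_t$ be $W$ with the conformal structure of $g_t$. It is quasiconformally equivalent to $W$, hence hyperbolic. The map $p_t:W_t\to X_\kappa$ is holomorphic and has the same local degrees as $p$. In case (L) the Fermi coordinates are global, so $p_t$ extends to a diffeomorphism of $\D$ and identifies $W_t$ with the plane domain $\D\setminus p_t(V_q)$.

Given a centre $c\notin S$, let $\pi_t:\D\to W_t$ be a holomorphic universal covering with $\pi_t(0)=c$, and put
$$
f_t=p_t\circ\pi_t .
$$
In case (B) we have $f_t\in\mathcal F_m$.

Applying $K$ to~\eqref{liouville}, we see that $Ku$ is a solution in $S^\circ$. Hence the smooth periodic function $k=(\Delta_h-2)(\chi Ku)$ is supported in the collar, and we extend it by zero to $W$. Let $v$ be a bounded function on $W$ with
\begin{equation}\label{eqv}
(\Delta_h-2)v=k .
\end{equation}
Such a function is obtained by lifting $k$ to the universal covering and convolving with the resolvent kernel of the hyperbolic Laplacian, which is integrable.

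\begin{proposition}\label{shear}
There is a constant $C$ such that for all small real $t$
\begin{equation}\label{gain}
\|f_t'(0)\|\geq\alpha\exp\bigl(-t\,v(c)-Ct^2\bigr).
\end{equation}
Moreover, $l(f_t)\leq R+Ct^2$ in case {\rm(L)}, and $b(f_t)\leq R+Ct^2$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
The surface $(W,g_t)$ is isometric to the one obtained from $(W,g)$ by cutting along $\gamma$ and sliding $D^+$ by $t$. Keep the faces outside $S$, and replace each shared side in $S$ by the nearby $g_t$-geodesic with the same ends. For small $t$, uniformly in $j$ by periodicity, this gives a geodesic triangulation with the same combinatorics. The new face replacing $T_j$ lies in $T_{j-1}\cup T_j\cup T_{j+1}$.

Let $\ell(t)$ be the new length of the side shared by $T_0$ and $T_1$. The reflection in a mirror changes $t$ to $-t$. Therefore each new face has the sides $\ell$, $\ell(t)$, and $\ell(-t)$. Its circumradius is a smooth even function of $t$, and so it equals $R+O(t^2)$. The estimates for $l(f_t)$ and $b(f_t)$ now follow from Lemma~\ref{discs}.

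For a smooth periodic function $\varphi$ we have, uniformly in the collar,
$$
\Delta_{g_t}\varphi=\Delta_g\varphi+t\bigl(\chi K\Delta_g\varphi-\Delta_g(\chi K\varphi)\bigr)+O(t^2).
$$
For $\varphi=u$ the coefficient of $t$ equals $-e^{2u}k$ by~\eqref{liouville}. The function $v$ is smooth and periodic by construction, and $\Delta_gv=e^{2u}(2v+k)$. Hence, for a sufficiently large $C$, the function $\varphi_t=u+tv+Ct^2$ satisfies
$$
\Delta_{g_t}\varphi_t-\kappa\leq e^{2u}\bigl(1+2tv+2Ct^2\bigr)\leq e^{2\varphi_t}
$$
in the collar. Outside the collar there is no error term, and the same inequality holds.

Thus $e^{2\varphi_t}g_t$ is a smooth conformal metric on $W_t$ of curvature at least $-1$. It is comparable to $h$, hence complete. By Yau's Schwarz lemma~\cite{Yau}, a holomorphic map from a complete surface of curvature at least $-1$ to a surface of curvature $-1$ does not increase lengths. Applied to the identity map, this shows that the Poincar\'e metric $e^{2u_t}g_t$ of $W_t$ satisfies $u_t\leq\varphi_t$. Since $\|f_t'(0)\|=e^{-u_t(c)}$, we obtain~\eqref{gain}.
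\end{proof}

To study $v$ we use a minimum principle in the style of Ahlfors' supporting metrics~\cite{Ahl}.

\begin{lemma}\label{minp}
Let $U\subset W$ be open. Let $\varphi$ be continuous and bounded below on the closure of $U$ in $W$, and non-negative on the boundary of $U$ in $W$. Assume that near each $z\in U$ there is a solution $\psi\geq\varphi$ with $\psi(z)=\varphi(z)$. Then $\varphi\geq0$ in $U$.
\end{lemma}

\begin{proof}
Fix $o\in W$. The function $\omega=\cosh d_h(\cdot,o)$ is proper. On the universal covering the hyperbolic cosine of the distance to a point is a solution, so $\omega$ is also touched from above by a solution at every point. If $\varphi$ takes a negative value, then for small $\varepsilon>0$ the function $\varphi+\varepsilon\omega$ attains a negative minimum in $U$. A solution that touches it from above at that point has a negative local minimum. This contradicts $\Delta_h\psi=2\psi$.
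\end{proof}

In particular, \eqref{eqv} has only one bounded solution. Since $k$ is odd under the reflection in each mirror, so is $v$. Introduce
$$
\begin{aligned}
v^-&=v-\chi Ku &&\text{ on } (D^-\cup S^\circ)\cap W,\\
v^+&=v+(1-\chi)Ku &&\text{ on } (D^+\cup S^\circ)\cap W,
\end{aligned}
$$
where the terms containing $Ku$ are taken to be zero outside $S$. By~\eqref{eqv}, both functions are solutions on these connected open sets. They coincide with $v$ outside $S$, and
\begin{equation}\label{jump}
v^+-v^-=Ku\quad\text{in } S^\circ .
\end{equation}

\subsection{The sign of the variation in Landau's problem}

In this subsection we are in case (L). Let $P$ be the closed region between $M_0$ and $M_1$. Denote by $a^+\in M_0$ and $a^-\in M_1$ the apexes of $T_0$ and $T_1$; they are the ends of the common side of these faces. The set $S\cap P$ is a quadrilateral made of one half of $T_0$ and one half of $T_1$. Two of its sides lie on the mirrors. The other two are
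\begin{itemize}
\item the segment $I^+\subset D^+$ from $a^+\in M_0$ to the midpoint of the base of $T_1$, which lies on $M_1$;
\item the segment $I^-\subset D^-$ from the midpoint of the base of $T_0$, which lies on $M_0$, to $a^-\in M_1$.
\end{itemize}
The set $P\setminus S$ consists of two parts $P^\pm\subset D^\pm$.

\begin{proposition}\label{signL}
In case {\rm(L)} we have $v>0$ at all points of $W$ interior to $P^-$. In particular, $v(c)\neq0$ for some centre $c\notin S$.
\end{proposition}

The proof rests on the following lemma. For related monotonicity properties of maps onto Euclidean triangles see~\cite{BC}.

\begin{lemma}\label{mono}
Along an edge of $\T_q$, traversed from a vertex to the midpoint, the derivative of $u$ is negative until the midpoint is reached.
\end{lemma}

\begin{proof}
Let $z(\zeta)$ and $w(\zeta)$ map the upper half-plane onto an ideal triangle and onto $T$ respectively, taking $0,1,\infty$ to the vertices, so that $w=F(z)$. With $a=2/q$, their Schwarzian derivatives are
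$$
\{z,\zeta\}=\frac{\zeta^2-\zeta+1}{2\zeta^2(1-\zeta)^2},\qquad \{w,\zeta\}=(1-a^2)\{z,\zeta\}.
$$
Let $s$ and $\tau$ be the arc lengths along the edge for $g$ and $h$, measured from the midpoint. Then $\tau'(s)=e^u$, and $e^u\geq1$ by the Schwarz--Pick lemma. Up to M\"obius transformations, $w=\tanh(s/2)$ and $z=\tanh(\tau/2)$ on the edge. The chain rule gives
$$
\{\tau,s\}=a^2\{z,\zeta\}\,\zeta'(s)^2+\frac{e^{2u}-1}{2}.
$$
This is positive, because $\zeta$ is real on the edge. The function $Y=e^{-u/2}=(\tau')^{-1/2}$ satisfies $Y''=-\frac12\{\tau,s\}Y<0$. It is even in $s$, so $Y'>0$ for $s<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signL}]
Orient $I^+$ and $I^-$ from $M_0$ to $M_1$. Along a geodesic the tangential component $\cosh^2y\cdot dx/ds$ of the Killing field $K$ is constant. On $I^\pm$ it is positive, since $x$ is larger on $M_1$ than on $M_0$. The gradient of $u$ is tangent to the edges by symmetry. Hence Lemma~\ref{mono} gives
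\begin{equation}\label{signs}
Ku<0\ \text{ inside } I^+,\qquad Ku>0\ \text{ inside } I^- .
\end{equation}

The functions $v^\pm$ extend continuously to $S\cap W$. Define on $P\cap W$
$$
\varphi=\min(v^+,v^-)\ \text{ in } S\cap P,\qquad \varphi=v\ \text{ in } P^+\cup P^- .
$$
By~\eqref{jump} and~\eqref{signs}, $\varphi=v^+$ on both sides of $I^+$ near each of its inner points, and likewise $\varphi=v^-$ near $I^-$. So $\varphi$ is touched from above by a solution at each interior point of $P\cap W$. The odd functions $v$ and $Ku$ vanish on the mirrors. Therefore $\varphi$ is continuous on $P\cap W$ and vanishes on $M_0$ and $M_1$.

Let us check that $\varphi$ is bounded below. Since $v$ is bounded, only the punctures $a^\pm$ need attention. Choose a coordinate $\zeta$ on $\D$ by a M\"obius automorphism so that $a^+$ is $\zeta=0$, the mirror $M_0$ is the imaginary diameter, and $P\subset\{\Re\zeta\geq0\}$. Then $K(a^+)$ points along the positive real axis. Near a puncture the Poincar\'e metric is $|dZ|^2/(|Z|\log|Z|)^2$ for a holomorphic coordinate $Z$ vanishing there. Consequently
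$$
Ku=-\lambda\left(1+\frac1{\log|Z|}\right)\frac{\Re\zeta}{|\zeta|^2}+O(1),\qquad \zeta\to0,
$$
with a constant $\lambda>0$. So $Ku$ is bounded above in $S\cap P$ near $a^+$, and both $v^+=v$ and $v^-=v-Ku$ are bounded below there. At $a^-$ the field $K$ points out of $P$, and the same computation shows that $Ku$ is bounded below. Thus $v^-=v$ and $v^+=v+Ku$ are bounded below near $a^-$.

Lemma~\ref{minp} now gives $\varphi\geq0$. Hence $v^-$ is a non-negative solution in the interior of $(P^-\cup(S\cap P))\cap W$, which is connected. It is not identically zero, because $v^->v^+\geq0$ inside $I^+$. By the strong maximum principle $v^->0$. This proves the first assertion.

The mirrors $M_0$ and $M_1$ have a common perpendicular, so their ends on the side of $D^-$ bound a non-degenerate arc of the unit circle. All points of $\D$ near an inner point of this arc belong to the interior of $P^-$. The centres accumulate at every point of the unit circle, and the second assertion follows.
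\end{proof}

\subsection{The variation in Bloch's problem}

In case (B) the metric $h$ is the Poincar\'e metric of $\D$, and we can separate variables.

\begin{proposition}\label{signB}
In case {\rm(B)} we have $v(c)\neq0$ for some centre $c\notin S$.
\end{proposition}

\begin{proof}
Assume the contrary. In Fermi coordinates along $\gamma_0$ we have $h=dr^2+\cosh^2r\,ds^2$. The function $v$ is periodic in $s$, and it is a solution for $|r|\geq r_0$ if $r_0$ is large. The function
$$
\psi_0(r)=1-\sinh r\,\operatorname{arccot}(\sinh r)
$$
is a positive solution for $r>0$, and $\psi_0\sim\frac43e^{-2r}$ as $r\to\infty$. Lemma~\ref{minp} in the region $r>r_0$ gives
\begin{equation}\label{equi}
|v(s,r)|\leq C\psi_0(r),\qquad |v(s+s',r)-v(s,r)|\leq C|s'|\,\psi_0(r),
\end{equation}
where $C$ is chosen so that these inequalities hold for $r=r_0$.

The Fourier coefficient $v_\nu(r)$ of $v$ with frequency $\nu$ is bounded and satisfies
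$$
v_\nu''+\tanh r\cdot v_\nu'-\left(2+\frac{\nu^2}{\cosh^2r}\right)v_\nu=0 .
$$
The coefficients of this equation converge exponentially as $r\to\infty$, so it has a basis of solutions asymptotic to $e^r$ and $e^{-2r}$. Thus $v_\nu/\psi_0$ has a limit, and the limit is zero only if $v_\nu\equiv0$. Together with the equicontinuity in~\eqref{equi}, this shows that $v(\cdot,r)/\psi_0(r)$ converges uniformly to a continuous function.

For every $s$ there are centres whose coordinates tend to $(s,+\infty)$, and $v$ vanishes at them. So the limit function is zero. It follows that $v=0$ for $r\geq r_0$, and in the same way $v=0$ for $r\leq-r_0$. Solutions are real-analytic, so $v^+\equiv0$ and $v^-\equiv0$. By~\eqref{jump}, $Ku=0$ in $T_0$.

Since $u$ is invariant under the rotations of $T_0$, also $K'u=0$ in $T_0$, where $K'$ is the image of $K$ under a rotation of order three. The fields $K$ and $K'$ are unit tangents to two different midlines of $T_0$, so they are linearly independent near the point where these midlines meet. Hence $u$ is constant on an open set, and therefore on $T_0$. This is impossible, as $u\to+\infty$ at the vertices.
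\end{proof}

\subsection{Targets of non-positive curvature}

By Propositions~\ref{signL} and~\ref{signB}, we can fix a centre $c\notin S$ with $v(c)\neq0$. From now on $t$ is small and $t\,v(c)<0$. Then~\eqref{gain} gives
\begin{equation}\label{linear}
\|f_t'(0)\|\geq\alpha(1+\mu|t|),\qquad \mu=|v(c)|/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thL}, and of Theorem~\ref{thB} for $\kappa\leq0$]
After an isometry of $X_\kappa$ we may assume that $f_t(0)=0$. Put $f=\rho f_t$, where $\rho=(1+\mu|t|)^{-1}$. Then $\|f'(0)\|\geq\alpha$, and $f$ has the same local degrees as $f_t$.

For $\kappa\leq0$ the map $w\mapsto\rho w$ takes discs to discs and is $\rho$-Lipschitz for $\sigma_\kappa$. Since the radius of a disc is half its diameter, we get $l(f)\leq\rho\,l(f_t)$ and $b(f)\leq\rho\,b(f_t)$. By Proposition~\ref{shear}, the radius $l(f)$ in case (L), and the radius $b(f)$ in case (B), do not exceed
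$$
\frac{R+Ct^2}{1+\mu|t|},
$$
which is less than $R$ for small $t$.
\end{proof}

\section{Spherical targets}\label{S4}

Let $\kappa=1$; we are in case (B). We shall shrink all faces in a large part of $W_t$ without changing the angles at the vertices, and discard the rest of the surface.

Call the centres of the faces of $\T_n$, together with its vertices if $n<\infty$, the \emph{nodes}. Let $\xi=(\xi_e)$ be a function on the edges. For a centre $o$ let $\Sigma_o\xi$ be the sum of $\xi_e$ over the three sides of its face. For a vertex $o$ let $\Sigma_o\xi$ be the sum over the $n$ edges at $o$. Let $\mathcal N_\Lambda$ be the set of nodes at $h$-distance at most $\Lambda$ from $c$. Norms in this section are supremum norms, and the constants do not depend on $\Lambda\geq1$ or on $t$.

\begin{lemma}\label{inverse}
For every function $\eta$ on the nodes that vanishes outside $\mathcal N_\Lambda$ there is a function $\xi$ on the edges, depending linearly on $\eta$, such that
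$$
\Sigma_o\xi=\eta_o\ \text{ for all nodes } o,\qquad \|\xi\|\leq C\Lambda^2\|\eta\| .
$$
\end{lemma}

\begin{proof}
In this proof all geometry refers to $h$. The segments that join the midpoints of the sides in each face line up into complete geodesics. These lines cut $\D$ into cells: a triangle around each centre, and a polygon around each vertex. No node lies on a line.

Two lines $L_e$ and $L'_e$ pass through the midpoint $z_e$ of an edge $e$. Name them so that, going counterclockwise around a triangular cell with a corner at $z_e$, we pass from $L_e$ to $L'_e$. The half-turn about $z_e$ shows that both triangular cells give the same rule. Going around either of the other two cells at $z_e$, we pass from $L'_e$ to $L_e$.

Fix a node $o$. For a point $z$ on a line $L$ let $\beta(L,z)\in(-\pi/2,\pi/2)$ be the signed angle at $o$ from the direction of $z$ to the perpendicular dropped on $L$. Its modulus does not exceed the angle of parallelism, so $|\beta(L,z)|\leq2e^{-d(o,L)}$. Put
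$$
\xi^o_e=\frac{1}{2\pi}\bigl(\beta(L'_e,z_e)-\beta(L_e,z_e)\bigr).
$$
Sum this over the corners of a triangular cell and group the terms by sides. Each side contributes the signed angle under which it is seen from $o$, divided by $2\pi$. So the sum is the winding number of the boundary of the cell about $o$. For a cell around a vertex in $\D$ it is minus the winding number. After changing the sign of $\xi^o$ if $o$ is a vertex, we have $\Sigma_o\xi^o=1$ and $\Sigma_{o'}\xi^o=0$ for all nodes $o'\neq o$.

Set $\xi=\sum_o\eta_o\xi^o$. The nodes are uniformly separated, so for any line $L$
$$
\sum_{o\in\mathcal N_\Lambda}e^{-d(o,L)}\leq C\int_{d(z,c)\leq\Lambda+1}e^{-d(z,L)}\,dA_h\leq C(2\Lambda+2)^2 .
$$
Indeed, in Fermi coordinates along $L$ the integrand is $e^{-|r|}\cosh r\,dr\,ds\leq dr\,ds$, and on the ball each coordinate ranges over an interval of length at most $2\Lambda+2$. This proves the estimate for $\xi$.
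\end{proof}

Take $\Lambda=5\log(2/t^2)$ and $\varepsilon=t^2\Lambda^2$, so that $\varepsilon=o(|t|)$.

\begin{proposition}\label{adjust}
For small $t$, the edge lengths of the geodesic triangulation of $W_t$ can be changed by $O(\varepsilon)$ so that all faces with centres in $\mathcal N_\Lambda$ have circumradius $R-t^2$, and the total angle at each vertex in $\mathcal N_\Lambda$ is $n\theta$.
\end{proposition}

\begin{proof}
Let $\Psi$ assign to a system of edge lengths close to $\ell$ the circumradii and the total angles at the nodes of $\mathcal N_\Lambda$. Each component of $\Psi$ is one of two fixed smooth functions of boundedly many lengths. So the first and second derivatives of $\Psi$ are bounded independently of $\Lambda$.

Let $J$ be the differential of $\Psi$ at the equilateral system. At a centre $o$ we have $(J\xi)_o=c_1\Sigma_o\xi$ with $c_1>0$. By the spherical cosine rule, the angle of a face opposite to the side $e$ has the differential $c_2\bigl(\xi_e-(\xi_{e'}+\xi_{e''})\cos\theta\bigr)$, where $e'$ and $e''$ are the other sides and $c_2>0$. Hence at a vertex $o$
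$$
(J\xi)_o=c_2\Bigl(\sum_{o'}\Sigma_{o'}\xi-2(1+\cos\theta)\Sigma_o\xi\Bigr),
$$
where $o'$ runs over the centres of the faces at $o$. Since $1+\cos\theta>0$, we can prescribe $J\xi$ by prescribing the sums $\Sigma_o\xi$ first at the centres and then at the vertices, with zero values outside $\mathcal N_\Lambda$. By Lemma~\ref{inverse}, $J$ has a right inverse $J'$ of norm $O(\Lambda^2)$.

Let $\boldsymbol\ell_t$ be the system of edge lengths of $W_t$, and let $\Psi_*$ be the required value of $\Psi$. The system $\boldsymbol\ell_t$ differs from the equilateral one by $O(|t|)$. The shear keeps the total angles and changes the circumradii by $O(t^2)$, so $\|\Psi(\boldsymbol\ell_t)-\Psi_*\|\leq Ct^2$. On the ball $\|\eta\|\leq2Ct^2$ the map
$$
\eta\mapsto\eta+\Psi_*-\Psi(\boldsymbol\ell_t+J'\eta)
$$
has the Lipschitz constant $O\bigl((|t|+\varepsilon)\Lambda^2\bigr)=o(1)$. It is therefore a contraction of this ball into itself. Its fixed point gives the required correction $J'\eta=O(\varepsilon)$.
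\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB} for $\kappa=1$]
Let $W'$ be the surface glued from spherical triangles with the corrected edge lengths, without the vertices if $n=\infty$. There is a $(1+O(\varepsilon))$-bi-Lipschitz homeomorphism $H:W_t\to W'$ that takes faces to faces. To obtain it, map each edge proportionally to arc length, and extend proportionally along the rays from the circumcentres. If the face of $c$ and its image are placed on the sphere with a common circumcentre and suitably rotated, then $H$ differs there from the identity by $O(\varepsilon)$ in the Lipschitz norm. Using a fixed cut-off function, we can thus make $H$ isometric on a disc about $c$ that does not depend on $t$.

The metric $e^{2u}g_t$ has curvature $-1+O(|t|)$. By the Ahlfors--Schwarz lemma~\cite{Ahl}, the Poincar\'e metric of $W_t$ is at least $h/4$ for small $t$. This has two consequences. First, there is a fixed $r_1>0$ such that $\pi_t(\{|z|\leq r_1\})$ lies in the disc on which $H$ is isometric. Second, the domain
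$$
U=\pi_t\bigl(\{|z|<1-t^2\}\bigr)
$$
lies within the $h$-distance $2\log(2/t^2)$ of $c$.

In $\T_n$ the centre of a face is a nearest centre for every point of that face. Hence a face of $\T_n$ that meets $U$ has its centre within $4\log(2/t^2)$ of $c$. Each face of $W_t$ is contained in the union of the corresponding face of $\T_n$ and its neighbours. So for small $t$ all nodes of all faces of $W_t$ that meet $U$ belong to $\mathcal N_\Lambda$.

The domain $U'=H(U)$ is a quasiconformal image of a disc. Let $\widetilde\pi:\D\to U'$ be a conformal map with $\widetilde\pi(0)=H(c)$. Since $U'$ is simply connected and its cone angles equal $2\pi(m+1)$, it has a single-valued developing map $\widetilde p:U'\to X_1$, of local degree $m+1$ at the vertices. Thus $f=\widetilde p\circ\widetilde\pi$ belongs to $\mathcal F_m$. By Proposition~\ref{adjust} and Lemma~\ref{discs},
$$
b(f)\leq R-t^2 .
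$$

It remains to estimate the derivative. The map $G(z)=\widetilde\pi^{-1}\circ H\circ\pi_t\bigl((1-t^2)z\bigr)$ is a $Q$-quasiconformal homeomorphism of $\D$ with $Q=1+O(\varepsilon)$. It fixes $0$ and is conformal in $|z|<r_1$. The image of this disc has the conformal radius $r_1|G'(0)|$ at $0$. The ring that surrounds it in $\D$ has modulus at least $(2\pi Q)^{-1}\log(1/r_1)$. By Gr\"otzsch's inequality,
$$
\log\bigl(r_1|G'(0)|\bigr)+Q^{-1}\log(1/r_1)\leq0,
$$
so that $|G'(0)|\leq1+O(\varepsilon)$. As $H$ is isometric near $c$, we conclude from~\eqref{linear} that
$$
\|f'(0)\|=\frac{(1-t^2)\|f_t'(0)\|}{|G'(0)|}\geq\alpha\bigl(1+\mu|t|-O(\varepsilon)\bigr)>\alpha
$$
for small $t$. Hence $B_{1,m}(\alpha)\leq R-t^2<R$.
\end{proof}

\section{Examples and applications}\label{S5}

\begin{example}[The tessellation $\{3,7\}$]
Formula~\eqref{alpha} gives $\alpha_7\approx0.520$, and $R_7\approx0.621$. By Theorem~\ref{thL}, there is a holomorphic function $f:\D\to\D$ with $f(0)=0$ and $f'(0)=\alpha_7$ whose image has hyperbolic inradius less than $R_7$. One such image is obtained from $\D\setminus V_7$ by sliding all the punctures on one side of $\gamma_0$, moving a suitable centre to the origin, and contracting slightly.
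\end{example}

\begin{example}[Contraction by subdomains]
For a domain $\Omega\subset\D$ consider the Lipschitz constant of the inclusion $\Omega\to\D$ with respect to the two Poincar\'e metrics. It is less than one exactly when $\Omega$ has finite hyperbolic inradius~\cite{BCMN}. Taking $\rho=(1+\mu|t|/2)^{-1}$ in the proof of Theorem~\ref{thL}, we obtain for each $q\geq7$ a domain with inradius less than $R_q$ and Lipschitz constant greater than $\alpha_q$.
\end{example}

\begin{example}[Bounded locally univalent functions]
For $\kappa=-1$ and $m=\infty$ the angle $\theta\in(0,\pi/3)$ is arbitrary, and the number $\alpha$ in~\eqref{alpha} takes all values in $(0,1)$. Theorem~\ref{thB} gives
$$
B_{-1,\infty}\left(\frac{\Phi(\theta/\pi)}{\Phi(0)}\right)<\operatorname{arcosh}\frac{\cot(\theta/2)}{\sqrt3},\qquad 0<\theta<\frac\pi3 .
$$
So for this class the triangle bound is not exact for any value of the derivative in $(0,1)$.
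\end{example}

\begin{example}[Meromorphic functions]
For $\kappa=1$ and $m=1$ we have $\theta=4\pi/n$ with $7\leq n\leq11$. None of these five triangle functions is extremal. For $n=8$ the function $F$ is the uniformizing map of the Bolza surface followed by its hyperelliptic projection, branched over the vertices of a regular octahedron, and we obtain
$$
B_{1,1}\left(\frac{\Phi(1/2)}{\Phi(1/4)}\right)<\arccos\frac1{\sqrt3}.
$$
For $n=6$ the same reflection construction gives an elliptic function in the plane, and that function is extremal by the theorem of Bonk and Eremenko~\cite{BE}.
\end{example}

\begin{remark}
Our argument does not decide Rademacher's conjecture itself. The shear can be applied to the complement of the hexagonal lattice in $\mathbb C$. There, however, the mirrors are parallel lines half an edge apart, and every centre lies on one of them. The odd function $v$ then vanishes at all centres. In the hyperbolic plane the mirrors diverge and leave centres between them.
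\end{remark}

\end{document}
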